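\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\tip}{\operatorname{tip}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\grb}{Gr\"obner }
\newcommand{\cG}{{\mathcal G}}

\begin{document}

\title{Products of ideals, $d$-Koszul algebras and $2$-$d$-determined algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Green and Marcos that, when the
reduced \grb basis lies in degree $d$, the $d$-Koszul property holds for an
algebra exactly when it holds for the associated monomial algebra. The same
argument proves their criterion for an algebra to be $2$-$d$-determined, with
the restriction to two degrees removed. The proof compares tips in the
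classical formula for $\Tor$ as a quotient of products of ideals, and makes no
use of the Anick resolution or its chains. Generation of the Ext-algebra in the
monomial case is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the degrees in which the minimal graded projective
resolution of the semisimple part of a graded algebra is generated, and how far
they can be read from a \grb basis. Green and Marcos \cite{gm} studied this
question for $d$-Koszul algebras and for algebras with relations in degrees $2$
and $d$. Our purpose is to prove their main results by one elementary argument.
We first describe the results and the earlier proofs. Notation is collected at
the end of this section.

Let $K$ be a field, $\Gamma$ a finite quiver, $R=K\Gamma$ the path algebra, and
$J$ the ideal generated by the arrows. Let $\Lambda=R/I$, where $I\subset J^2$
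is a homogeneous ideal, and let
\[\cdots\to P^2\to P^1\to P^0\to\Lambda_0\to0\]
be a minimal graded projective resolution of the left module $\Lambda_0=R/J$.
For $d\ge2$, put
\[\delta(2k)=kd,\qquad \delta(2k+1)=kd+1.\]
The algebra $\Lambda$ is \emph{$d$-Koszul} if each $P^n$ is generated in degree
$\delta(n)$, and \emph{weakly $\delta$-determined} if each $P^n$ is generated
in degrees at most $\delta(n)$. In the latter case it is
\emph{$2$-$d$-determined} if, in addition, $I$ is generated in degrees $2$ and
$d$. Fix an admissible order. Write $\cG$ for the reduced \grb basis of $I$,
and $\Lambda_{mon}=R/\langle\tip(\cG)\rangle$ for the associated monomial
algebra.

In Section \ref{res} we recall a resolution of $\Lambda_0$ whose terms are
quotients of products of $I$ and $J$. Passing to tips commutes with products of
ideals, so the generators of $P^n$ are controlled by paths satisfying four
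membership conditions. We call these paths critical. Section \ref{dkos}
contains the central observation. A critical path cannot be cut in two without
breaking a tip. If overlaps of tips are short, this forces a tip into each block
of $d$ arrows, and dividing the path into blocks bounds its length (Theorem
\ref{bound}). Together with a dimension count for $P^3$, this gives the main
theorem, which is \cite[Theorems 10 and 12]{gm}. Its full statement lists five
equivalent conditions.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em If $\cG$ is concentrated in degree
$d\ge2$, then $\Lambda$ is $d$-Koszul if and only if $\Lambda_{mon}$ is
$d$-Koszul, if and only if every maximal overlap of $\tip(\cG)$ has length
$d+1$.}
\medskip

In Section \ref{twod} we deduce \cite[Theorems 14 and 18]{gm}, the second of
which reads as follows.

\medskip
\noindent{\bf Theorem \ref{mixed}.} {\em If $\cG=\cG_2\cup\cG_d$, with $\cG_i$
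homogeneous of degree $i$ and $d\ge3$, and if $R/\langle\tip(\cG_d)\rangle$ is
$d$-Koszul, then $\Lambda$ is $2$-$d$-determined.}
\medskip

Section \ref{ext}, on which nothing else depends, recovers the result
\cite[Theorem 16]{gm} on Ext-algebras of monomial algebras.

The $d$-Koszul algebras were introduced by Berger \cite{b}. He characterized
them among algebras with a confluent presentation by an `extra condition',
working with lattices of subspaces. Chenavier \cite{c} later constructed a
contracting homotopy of the Koszul complex under that condition. The overlap
criterion for monomial algebras is in \cite{b} and \cite[Theorem 10.2]{gmmz}.
The proofs in \cite{gm} use this criterion, the resolution of Anick, Green and
Solberg \cite{a,ag,gs}, an induction over its recursively defined chains, and
the method of \cite{gsz} for extracting a minimal resolution. We need none of
these. We assume only elementary homological algebra and the facts about tips
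recalled below.

The material of Section \ref{res} is classical in substance, and is proved here
so that the argument is complete. The resolution goes back to Eilenberg, Nagao
and Nakayama \cite{enn} and to Gruenberg \cite{gr}. The formula for $\Tor$ is
found in Govorov \cite{go} and Bongartz \cite{bo}; see also Butler and King
\cite{bk}, who treat monomial algebras too. Lemma \ref{product} uses the
standard one-sided \grb basis of an ideal \cite{g2}. Proposition \ref{crit} is a
comparison usually drawn from \cite{a,ag}. The contribution of this paper is to
make that comparison directly in the formula for $\Tor$, and then to replace the
analysis of chains by the cutting argument and the dimension count of Section
\ref{dkos}.

We now fix notation. Paths are composed from left to right. A path $p$ has
length $\ell(p)$ and initial vertex $o(p)$. The degree $m$ part of a graded
space $A$ is written $[A]_m$. Ideals are two-sided, and the zeroth power of an
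ideal is $R$. An element $x$ is \emph{uniform} if $x=uxv$ for some vertices
$u,v$.

An admissible order is a well order on paths that is preserved by left and right
multiplication whenever the products are nonzero, and in which a path is at least
as large as its subpaths. The \emph{tip} of $x\ne0$ is the largest path occurring
in $x$. Thus
\begin{equation}\label{tips}
\tip(xy)=\tip(x)\tip(y)\quad\text{if $x=xv\neq0$ and $y=vy\neq0$ for a vertex $v$.}
\end{equation}
For an ideal $A$, let $A_{mon}$ be the span of the tips of its nonzero elements.
Each such tip is the tip of a uniform element of $A$, so $A_{mon}$ is an ideal by
(\ref{tips}). If $A$ is homogeneous, that element may be taken homogeneous, and
Gaussian elimination gives
\begin{equation}\label{dims}
\dim[A]_m=\dim[A_{mon}]_m .
\end{equation}

Throughout, $M=I_{mon}$ and $\rho=\tip(\cG)$. We recall from \cite{g1} that
$\cG$ consists of homogeneous elements and generates $I$, and that $\rho$ is the
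minimal set of paths generating $M$. The paths in $\rho$ have length at least
$2$, and none is a subpath of another. The algebra $\Lambda_{mon}=R/M$ is its own
associated monomial algebra, with reduced \grb basis $\rho$.

Number the vertices along a path $w$ by $0,1,\dots,\ell(w)$, and write $[s,e]$
for the subpath from position $s$ to position $e$. An \emph{occurrence} in $w$ is
a subpath $[s,e]$ that belongs to $\rho$. Since no occurrence contains another,
ordering them by their starting positions is the same as ordering them by their
ends. A \emph{maximal overlap} of $\rho$ is a path containing exactly two
occurrences, a prefix and a suffix, which share at least one arrow.

\section{The Gruenberg resolution}\label{res}

The following lemma supplies both the projective modules and the passage to tips.

\begin{lemma}\label{product}
If $A$ and $B$ are ideals of $R$, then $(AB)_{mon}=A_{mon}B_{mon}$, and $B/AB$ is
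a projective left $R/A$-module.
\end{lemma}

\begin{proof}
Let $T$ be the set of paths in $B_{mon}$ having no shorter suffix in $B_{mon}$.
For $t\in T$, choose a uniform $b_t\in B$ with tip $t$. Every path in $B_{mon}$
has a suffix in $T$, so repeated cancellation of tips shows that $B=\sum_tRb_t$.
Hence $AB=\sum_tAb_t$.

Consider a finite sum $\sum_tx_tb_t$ with $x_t\in Ro(t)$ not all zero. By
(\ref{tips}), its nonzero terms have tips $\tip(x_t)t$. These are distinct,
because no element of $T$ is a suffix of another. So the sum is nonzero and its
tip is one of the $\tip(x_t)t$. It follows that $B\cong\bigoplus_tRo(t)$ and
$B/AB\cong\bigoplus_t(R/A)o(t)$. Taking the $x_t$ in $A$, it also follows that
$(AB)_{mon}\subset A_{mon}B_{mon}$. The other inclusion is immediate from
(\ref{tips}).
\end{proof}

For $k\ge0$, define
\[L_{2k}=I^k,\quad L_{2k+1}=I^kJ,\qquad M_{2k}=M^k,\quad M_{2k+1}=M^kJ.\]
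Both sequences of ideals are decreasing. By Lemma \ref{product},
\begin{equation}\label{mon}
(L_n)_{mon}=M_n\qquad\text{and}\qquad(JL_n)_{mon}=JM_n.
\end{equation}
Put $H_n(\Lambda)=\Tor_n^\Lambda(\Lambda_0,\Lambda_0)\cong P^n/JP^n$. The degrees
in which $H_n(\Lambda)$ is nonzero are those of the minimal generators of $P^n$.
As $P^0=\Lambda$, only $n\ge1$ needs attention.

\begin{prop}\label{tor}
The modules $Q^n=L_n/L_{n+2}$, with the maps induced by inclusion, form a graded
projective $\Lambda$-resolution of $\Lambda_0$. For $n\ge1$,
\[H_n(\Lambda)\cong\frac{L_n\cap JL_{n-1}}{L_{n+1}+JL_n}\]
as graded left $\Lambda_0$-modules.
\end{prop}

\begin{proof}
The module $Q^n=L_n/IL_n$ is projective by Lemma \ref{product}. The image of
$Q^{n+1}$ in $Q^n$ is $L_{n+1}/L_{n+2}$. This is the kernel of $Q^n\to Q^{n-1}$
if $n\ge1$, and of $Q^0\to\Lambda_0$ if $n=0$. Finally,
$\Lambda_0\otimes_\Lambda Q^n=L_n/JL_n$, and the displayed quotient is the
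homology of this complex.
\end{proof}

For $n\ge1$, call a path $w$ \emph{$n$-critical} if
\[w\in M_n,\qquad w\in JM_{n-1},\qquad w\notin M_{n+1},\qquad w\notin JM_n.\]

\begin{prop}\label{crit}
The $n$-critical paths form a basis of $H_n(\Lambda_{mon})$. If
$[H_n(\Lambda)]_m\neq0$, then there is an $n$-critical path of length $m$.
\end{prop}

\begin{proof}
The first statement is Proposition \ref{tor} for $\Lambda_{mon}$, where all the
ideals involved are spanned by paths. For the second, consider the elements of
degree $m$ in $L_n\cap JL_{n-1}$ that are not in $L_{n+1}+JL_n$. Choose one, $x$,
whose tip $w$ is least. By (\ref{mon}), $w\in M_n\cap JM_{n-1}$. If $w$ were in
$M_{n+1}$ or in $JM_n$, it would be the tip of an element $y$ of degree $m$ in
$L_{n+1}$ or in $JL_n$. Subtracting a scalar multiple of $y$ from $x$ would then
lower the tip, contrary to the choice of $x$.
\end{proof}

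\begin{lemma}\label{low}
The $2$-critical paths are the elements of $\rho$. The $3$-critical paths are the
maximal overlaps of $\rho$.
\end{lemma}

\begin{proof}
A path is $2$-critical when it lies in $M$ but in neither $MJ$ nor $JM$, that is,
when it lies in $\rho$. A path is $3$-critical when it lies in $MJ\cap JM$ but in
neither $JMJ$ nor $M^2$. Lying outside $JMJ$ means that each occurrence is a
prefix or a suffix. Lying in $MJ\cap JM$ then means that there are two
occurrences, and lying outside $M^2$ means that they share an arrow.
\end{proof}

\section{$d$-Koszul algebras}\label{dkos}

A \emph{cut} of a path $w$ is a position $c$, with $0<c<\ell(w)$, such that no
occurrence $[s,e]$ has $s<c<e$.

\begin{lemma}\label{cut}
An $n$-critical path $w$ has no cut. Consequently, any occurrence $[s,e]$ in $w$
with $e<\ell(w)$ is followed by a next occurrence $[s',e']$, and $[s,e']$ is a
maximal overlap.
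\end{lemma}

\begin{proof}
Suppose that a cut divides $w$ as $xy$. Membership of $w$ in $M_n$ means that $w$
contains $\lfloor n/2\rfloor$ occurrences, no two sharing an arrow, which avoid
the last arrow if $n$ is odd. Each lies in $x$ or in $y$. If $i$ of them lie in
$x$, then
\[x\in M^i\quad\text{and}\quad y\in M_{n-2i}.\]
In the same way, $w\in JM_{n-1}$ gives an integer $j$ with
\[x\in JM^j\quad\text{and}\quad y\in M_{n-1-2j}.\]
If $i\le j$, then $w\in JM^jM_{n-2i}\subset JM_n$. If $i>j$, then
$w\in M^iM_{n-1-2j}\subset M_{n+1}$. Both are impossible for an $n$-critical path.

For the second statement, $e$ is not a cut, so some later occurrence starts before
$e$. Hence the next one, $[s',e']$, has $s'<e$. No third occurrence lies in
$[s,e']$, since these two are consecutive.
\end{proof}

The next result is the source of all our upper bounds. It allows $\cG$ to have
elements in any degrees from $2$ to $d$.

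\begin{thm}\label{bound}
Suppose that the paths in $\rho$ have length at most $d$ and that the maximal
overlaps of $\rho$ have length at most $d+1$. Then $\Lambda$ and $\Lambda_{mon}$
are weakly $\delta$-determined.
\end{thm}

\begin{proof}
By Proposition \ref{crit}, it is enough to show that an $n$-critical path $w$ has
length at most $\delta(n)$.

We claim that each subpath $[i,i+d]$ of $w$ with $i\ge1$ lies in $M$. Since $i$ is
not a cut, some occurrence starts before $i$; let $[s,e]$ be the last one that
does. Then $e\le s+d<i+d\le\ell(w)$. By Lemma \ref{cut} there is a next occurrence
$[s',e']$, and $[s,e']$ is a maximal overlap. Therefore
\[i\le s'\qquad\text{and}\qquad e'\le s+d+1\le i+d,\]
which proves the claim.

Now suppose that $\ell(w)>\delta(n)$. The suffix of $w$ of length $\delta(n)$
consists of $\lfloor n/2\rfloor$ blocks of length $d$, followed by an arrow if $n$
is odd. Each block lies in $M$ by the claim, so the suffix lies in $M_n$. Thus
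$w\in JM_n$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Suppose that $\cG$ is concentrated in degree $d\ge2$. The following conditions are
equivalent.
\begin{enumerate}
\item $\Lambda$ is $d$-Koszul.
\item $\Lambda_{mon}$ is $d$-Koszul.
\item The term $P^3$ of the minimal resolution over $\Lambda$ is generated in
degree $d+1$.
\item The corresponding term over $\Lambda_{mon}$ is generated in degree $d+1$.
\item Every maximal overlap of $\rho$ has length $d+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Both $I$ and $M$ are generated in degree $d$. Hence $L_n$ and $M_n$ are contained
in $J^{\delta(n)}$, and by Proposition \ref{tor} both $H_n(\Lambda)$ and
$H_n(\Lambda_{mon})$ vanish in degrees below $\delta(n)$. So (5) implies (1) and
(2) by Theorem \ref{bound}. Clearly (1) implies (3) and (2) implies (4).
Conditions (4) and (5) are equivalent by Proposition \ref{crit} and Lemma
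\ref{low}.

It remains to show that (3) implies (5). We have
$H_3(\Lambda)\cong(IJ\cap JI)/(I^2+JIJ)$. For $d<m<2d$, we have $[I^2]_m=0$ and
$[IJ+JI]_m=[I]_m$, and so
\[\dim[H_3(\Lambda)]_m=\dim[IJ]_m+\dim[JI]_m-\dim[I]_m-\dim[JIJ]_m.\]
The same formula holds for $\Lambda_{mon}$, with $M$ in place of $I$. By Lemma
\ref{product} and (\ref{dims}), that substitution changes none of the four terms
on the right. Thus $\dim[H_3(\Lambda)]_m=\dim[H_3(\Lambda_{mon})]_m$, which is the
number of maximal overlaps of length $m$. Every maximal overlap has length
strictly between $d$ and $2d$, so (3) implies (5).
\end{proof}

If $\Lambda_{mon}$ is $d$-Koszul, then $\cG$ is automatically concentrated in
degree $d$, by Proposition \ref{crit} and Lemma \ref{low}. So the implication from
(2) to (1) needs no hypothesis on $\cG$, as in \cite[Corollary 8]{gm}.

\section{$2$-$d$-determined algebras}\label{twod}

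Quadratic tips cannot produce long overlaps, so the case of two degrees follows at
once.

\begin{thm}\label{mixed}
Let $d\ge3$, and suppose that $\cG=\cG_2\cup\cG_d$, where $\cG_i$ consists of
homogeneous elements of degree $i$. The following conditions are equivalent.
\begin{enumerate}
\item $R/\langle\tip(\cG_d)\rangle$ is $d$-Koszul.
\item Every maximal overlap of $\rho$ has length at most $d+1$.
\item $\Lambda_{mon}$ is $2$-$d$-determined.
\end{enumerate}
When they hold, $\Lambda$ is $2$-$d$-determined.
\end{thm}

\begin{proof}
Put $\rho_d=\tip(\cG_d)$. A maximal overlap in which one occurrence has length $2$
has length at most $d+1$. The remaining maximal overlaps of $\rho$ are exactly the
maximal overlaps of $\rho_d$. Indeed, when two elements of $\rho_d$ overlap, each
subpath of length $2$ lies in one of them, and so is not in $\rho$. Thus (1) and
(2) are equivalent, by Theorem \ref{main} applied to $R/\langle\rho_d\rangle$.

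By Theorem \ref{bound}, (2) implies both (3) and the last assertion. Since
$\delta(3)=d+1$, (3) implies (2) by Proposition \ref{crit} and Lemma \ref{low}.
\end{proof}

\section{The Ext-algebra of a $2$-$d$-determined monomial algebra}\label{ext}

A $2$-$d$-determined algebra is called \emph{$2$-$d$-Koszul} if
$E(\Lambda)=\bigoplus_{n\ge0}\Ext^n_\Lambda(\Lambda_0,\Lambda_0)$ is finitely
generated. For a monomial algebra, products in $E(\Lambda)$ are described by
concatenation of paths. This is due to Green and Zacharia \cite{gz}; the case we
need is derived below from Proposition \ref{tor}.

\begin{thm}\label{k2}
Let $\Lambda$ be a $2$-$d$-determined monomial algebra, with $d\ge3$. Then
$E(\Lambda)$ is generated in degrees $0$, $1$ and $2$. In particular, $\Lambda$ is
$2$-$d$-Koszul.
\end{thm}

\begin{proof}
Here $L_n=M_n$. For an $n$-critical path $v$, define a linear map
$\theta_v\colon M_n\to R$ by sending each path of the form $pv$ to $p$, and all
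other paths to $0$. No shorter suffix of $v$ lies in $M_n$, so $\theta_v$ is left
$R$-linear. Since $v\notin M_{n+1}$, it maps $M_{n+1}$ into $J$. By $R$-linearity
it maps $M_{n+i}$ into $M_i$ for every $i\ge0$. It therefore induces a chain map
$Q^{n+i}\to Q^i$, lifting the cocycle $v^*\colon Q^n\to\Lambda_0$ that sends $v$ to
$o(v)$ and all other paths to $0$.

Since $\Lambda_0$ is semisimple,
$\Ext^n_\Lambda(\Lambda_0,\Lambda_0)\cong\Hom_{\Lambda_0}(H_n(\Lambda),\Lambda_0)$.
The classes of the $v^*$ form the basis dual to the finite basis of $n$-critical
paths. If $u$ is $i$-critical and $uv$ is $(i+n)$-critical, then
$u^*\circ\theta_v=(uv)^*$, so the class of $(uv)^*$ is the Yoneda product of the
classes of $u^*$ and $v^*$. Arrows are $1$-critical and elements of $\rho$ are
$2$-critical. By induction, it suffices to show that an $n$-critical path $w$ with
$n\ge3$ is either an arrow times an $(n-1)$-critical path, or an element of $\rho$
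times an $(n-2)$-critical path.

Let $w_i$ be $w$ with its first $i$ arrows removed, and let $h(i)$ be the largest
$k$ such that $w_i\in M_k$. For $i<\ell(w)$, the path $w_i$ is $k$-critical exactly
when $h(i)=k$ and $h(i+1)=k-1$. In particular, $h(0)=n$ and $h(1)=n-1$. If $[s,e]$
is the first occurrence with $s\ge i$, then $w_i\in MM_k$ if and only if
$w_e\in M_k$, and so $h(i)=h(e)+2$.

Position $1$ is not a cut, so $w$ begins with an occurrence $[0,e]$. We have
$e<\ell(w)$, as $w\in M_3=MJ$. By Lemma \ref{cut} and Theorem \ref{mixed}, there is
a next occurrence $[s',e']$, and $e<e'\le d+1$. The preceding paragraph gives
$h(e)=n-2$ and $h(e')=n-3$. If $e=2$, then $w_1$ is $(n-1)$-critical. If $e=d$,
then $e'=d+1$ and $w_d$ is $(n-2)$-critical. These are the two required
factorizations.
\end{proof}

We close by noting that the monomial hypothesis in Theorem \ref{k2} cannot be
omitted. Answering a question from \cite{gm}, Cassidy and Phan \cite{cp} found a
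$2$-$4$-determined algebra whose Ext-algebra is not finitely generated.

\end{document}
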